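\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Universality Limits via Liouville's Theorem]{Universality Limits for Orthogonal Polynomials via Liouville's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Lubinsky's theorem on universality in the bulk for a measure on $[-1,1]$ whose density is locally positive and continuous. The reproducing property and the Cauchy--Schwarz inequality yield an inequality for a Cauchy transform of the kernel. In the scaling limit, this inequality says that a certain entire function has nonnegative real part, and Liouville's theorem then produces the sine kernel. The proof needs no comparison weight, no asymptotic formula for Christoffel functions, and no inverse spectral theory. The measure need not be regular.
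\end{abstract}
\maketitle

\section{Introduction and Results}

Fix a finite positive Borel measure $\mu$ on $[-1,1]$ with infinite support, and write $w$ for the density of its absolutely continuous part. Its orthonormal polynomials $p_n(x)=\gamma_nx^n+\cdots$, $\gamma_n>0$, give rise to the kernel
\[
K_n(x,y)=\sum_{k=0}^{n-1}p_k(x)p_k(y),
\]
which reproduces polynomials:
\begin{equation}\label{rep}
\int P(s)K_n(x,s)\,d\mu(s)=P(x),\qquad \deg P\le n-1.
\end{equation}
The eigenvalue correlations of the associated unitary random matrix ensemble are determinants formed from
\[
\widetilde K_n(x,y)=w(x)^{1/2}w(y)^{1/2}K_n(x,y).
\]
Universality in the bulk is the assertion that this kernel, magnified about a point, tends to $S(a-b)$, where
\[
S(z)=\frac{\sin\pi z}{\pi z},\qquad S(0)=1.
\]
Surveys of the subject may be found in \cite{LubSurvey} and \cite{SimonCD}.

Lubinsky \cite[Theorem 1.1]{Lub} established universality wherever $w$ is positive and continuous, provided that $\mu$ is \emph{regular}, meaning that $\gamma_n^{1/n}\to2$. This note gives an elementary proof of his theorem, in which regularity plays no role.

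\begin{theorem}\label{main}
Let $\mu$ be a finite positive Borel measure on $[-1,1]$, absolutely continuous in a neighborhood of a compact set $I\subset(-1,1)$. Suppose that $w$ is positive and continuous at each point of $I$. Then
\begin{equation}\label{univ}
\lim_{n\to\infty}\frac{\widetilde K_n\left(x+\frac{a}{\widetilde K_n(x,x)},\,x+\frac{b}{\widetilde K_n(x,x)}\right)}{\widetilde K_n(x,x)}=\frac{\sin\pi(a-b)}{\pi(a-b)},
\end{equation}
and the convergence is uniform for $x\in I$ and $a,b$ in bounded subsets of $\R$.
\end{theorem}

Once the weight factors are removed, $a$ and $b$ may be complex.

\begin{corollary}\label{cor}
Under the same hypotheses, uniformly for $x\in I$ and $a,b$ in bounded subsets of $\C$,
\begin{equation}\label{complex}
\lim_{n\to\infty}\frac{K_n\left(x+\frac{a}{\widetilde K_n(x,x)},\,x+\frac{b}{\widetilde K_n(x,x)}\right)}{K_n(x,x)}=\frac{\sin\pi(a-b)}{\pi(a-b)}.
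\end{equation}
\end{corollary}

\noindent\textbf{Remarks}

\noindent(a) As in \cite{Lub}, continuity refers to $w$ as a function on $(-1,1)$. Lubinsky's theorem is the case in which $\mu$ is regular and $I$ is an interval or a single point.

\noindent(b) The proof in \cite{Lub}, and its extensions in \cite{Findley}, \cite{SimonTwo}, \cite{Totik}, compare $\mu$ with a measure for which universality is already known. They rest on asymptotics for Christoffel functions, as in \cite{MNT}. A second method \cite{LubSecond}, \cite{ALS} dispenses with the comparison. It takes a limit for the kernel on the diagonal as input, and then uses zero counting, growth estimates and the Paley--Wiener theorem. Huang \cite{Huang} has recently treated symmetric convex bodies in $\R^d$, under a Bernstein--Markov condition, by constructing polynomial approximations to Paley--Wiener functions.

\noindent(c) The closest earlier work is that of Eichinger, Luki\'c and Simanek \cite{ELS}, who showed that regularity is unnecessary. Both results above follow from their Theorem 1.4, and still more general results appear in \cite{ELW}. Those proofs rely on de Branges' inverse spectral theory of canonical systems. What is new here is the proof, which uses nothing deeper than the theorems of Montel, Hurwitz and Liouville. We take from \cite{ELS} the idea of working with the rescaled Stieltjes transform of $\mu$, and from \cite{LubSecond} the use of normal families. Identity \eqref{gauss} below is a form of the classical error formula for Gauss quadrature (see \cite{Akh}). The facts about real zeros and about entire functions preserving a half-plane, which we reprove in Section 3, are also classical (see \cite{Levin}).

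\noindent(d) The argument gives no rate of convergence, and it does not determine the size of $\widetilde K_n(x,x)$. Neither is part of Theorem \ref{main}.

\medskip
We write $\C_+$ for the open upper half-plane, and call an entire function \emph{real} if it is real on $\R$. The Christoffel function is
\[
\lambda_n(x)=\frac1{K_n(x,x)}=\min\left\{\int P^2\,d\mu:\ P\text{ real},\ \deg P\le n-1,\ P(x)=1\right\}.
\]

One inequality drives the proof. Let $f$ be the rescaled kernel with one variable frozen at the origin, and put $B(z)=zf(z)$. Let $m$ be the Stieltjes transform of the rescaled measure, and $F$ the Cauchy transform of $B$. Then $F=A+mB$ for a real polynomial $A$, and
\[
(\Im F)^2<\Im m\cdot\Im(BF)\qquad\text{in }\C_+.
\]
In the limit, $m$ becomes the constant $i\pi$, while $A$ and $B$ become entire, and the inequality turns into
\[
|A+i\pi B|^2\le\Re\,(A^2+\pi^2B^2).
\]
Liouville's theorem gives $A^2+\pi^2B^2=1$, and from there it is a short step to $A=\cos\pi z$ and $\pi B=\sin\pi z$.

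Section 2 contains the inequality, and Section 3 the passage to the limit. We deduce Theorem \ref{main} in Section 4 and Corollary \ref{cor} in Section 5.

\section{Cauchy transforms}

Let $\nu$ be a finite positive measure on $\R$ whose support is compact and infinite. Suppose that $f$ is a real polynomial of degree at most $n-1$, with $f(0)=1$ and
\begin{equation}\label{rep0}
\int Pf\,d\nu=P(0),\qquad\deg P\le n-1.
\end{equation}
Taking $P=1$ and $P=f$ shows that $\int f\,d\nu=\int f^2\,d\nu=1$. Put $B(z)=zf(z)$, and for $z\in\C_+$ define
\[
F(z)=\int\frac{B(t)}{t-z}\,d\nu(t),\qquad
m(z)=\int\left(\frac1{t-z}-\frac t{1+t^2}\right)d\nu(t).
\]

\begin{lemma}\label{basic}
\textup{(a)} In $\C_+$ we have
\begin{equation}\label{key}
(\Im F)^2<\Im m\cdot\Im(BF).
\end{equation}
\textup{(b)} For $z\in\C_+$,
\begin{equation}\label{bounds}
|B(z)F(z)|\le\frac{|z|^2}{\Im z}\qquad\text{and}\qquad
|F(z)-1|^2\le\frac{|z|^2}{\Im z}\,\Im m(z).
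\end{equation}
\textup{(c)} The function $A=F-mB$ is a real polynomial with $A(0)=1$, and none of $A$, $B$, $F$ has a zero in $\C_+$.
\end{lemma}

\begin{proof}
(a) Fix $z\in\C_+$. The polynomial
\[
P(t)=t\,\frac{f(t)-f(z)}{t-z}
\]
has degree at most $n-1$ and vanishes at $0$. Inserting it in \eqref{rep0} and multiplying by $z$, we obtain
\begin{equation}\label{gauss}
B(z)F(z)=\int\frac{zt}{t-z}\,f(t)^2\,d\nu(t).
\end{equation}
Let $d\omega(t)=\Im z\,|t-z|^{-2}\,d\nu(t)$. Since $\Im\frac{zt}{t-z}=t^2\,\Im z\,|t-z|^{-2}$, we have
\[
\Im m(z)=\int d\omega,\qquad
\Im F(z)=\int B\,d\omega,\qquad
\Im\bigl(B(z)F(z)\bigr)=\int B^2\,d\omega.
\]
So \eqref{key} is the Cauchy--Schwarz inequality. It is strict because $B$ is a nonconstant polynomial and $\omega$ has infinite support.

(b) For real $t$ we have $|z||t-z|=|t\bar z-|z|^2|\ge|t|\,\Im z$, so the first bound follows from \eqref{gauss} and $\int f^2\,d\nu=1$. For the second, use $\int f\,d\nu=1$ to write
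\[
F(z)-1=z\int\frac{f(t)}{t-z}\,d\nu(t),
\]
and apply Cauchy--Schwarz.

(c) The first assertion can be read off from
\[
A(z)=\int\frac{B(t)-B(z)}{t-z}\,d\nu(t)+B(z)\int\frac{t\,d\nu(t)}{1+t^2}.
\]
By \eqref{key}, $BF$ does not vanish in $\C_+$. At a zero of $A$ in $\C_+$ we would have $F=mB$, and hence
\[
(\Im F)^2-\Im m\cdot\Im(BF)=\bigl(\Im(mB)\bigr)^2-\Im m\cdot\Im(mB^2)=|m|^2(\Im B)^2\ge0,
\]
contrary to \eqref{key}.
\end{proof}

\section{The sine limit}

We now consider a sequence of pairs $(\nu_n,f_n)$ as in Section 2, and denote the associated functions by $A_n,B_n,F_n,m_n$.

\begin{theorem}\label{sine}
If $m_n\to i\pi$ locally uniformly in $\C_+$, then $f_n\to S$ locally uniformly in $\C$.
\end{theorem}

\begin{proof}
It is enough to show that every subsequence has a further subsequence along which $\pi B_n(z)\to\sin\pi z$ locally uniformly. The maximum principle then allows us to divide by $z$.

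\smallskip\noindent\emph{Step 1: Compactness.}
By \eqref{bounds}, the sequences $F_n$ and $B_nF_n$ are locally bounded in $\C_+$. Montel's theorem gives a subsequence along which $F_n\to F$ locally uniformly in $\C_+$. Again by \eqref{bounds}, $|F(iy)-1|^2\le\pi y$ for $y>0$, so $F\not\equiv0$. Since the $F_n$ have no zeros, neither does $F$, by Hurwitz's theorem. Therefore
\[
B_n=(B_nF_n)/F_n\qquad\text{and}\qquad A_n=F_n-m_nB_n
\]
are locally bounded in $\C_+$.

By Lemma \ref{basic}(c), the real polynomials $A_n$ and $B_n$ have only real zeros. For any such polynomial $Q$, factorization shows that
\[
|Q(x+iy)|\le|Q(x+iR)|,\qquad x\in\R,\ -R\le y\le R.
\]
So $A_n$ and $B_n$ are locally bounded in the whole plane. Along a further subsequence, they converge locally uniformly to real entire functions $A$ and $B$, with
\[
A(0)=1,\qquad B(0)=0,\qquad B'(0)=1.
\]
We have $F=A+i\pi B$ in $\C_+$, and we use this formula to extend $F$ to $\C$.

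\smallskip\noindent\emph{Step 2: Liouville's theorem.}
Consider the real entire function
\[
\Phi=A^2+\pi^2B^2=F^2-2\pi iBF.
\]
The limit of \eqref{key} is $(\Im F)^2\le\pi\Im(BF)$. Hence in $\C_+$,
\begin{equation}\label{Phi}
\Re\Phi=\Re(F^2)+2\pi\Im(BF)\ge\Re(F^2)+2(\Im F)^2=|F|^2.
\end{equation}
As $\Phi(\bar z)=\overline{\Phi(z)}$, it follows that $\Re\Phi\ge0$ throughout $\C$. Liouville's theorem, applied to $e^{-\Phi}$, gives $\Phi\equiv\Phi(0)=1$.

\smallskip\noindent\emph{Step 3: The phase is linear.}
We now know that $F\cdot(A-i\pi B)\equiv1$. Thus $A\pm i\pi B=e^{\pm i\varphi}$ for an entire function $\varphi(z)=\sum_{k\ge1}c_kz^k$. On $\R$ we have $|F|^2=\Phi=1$, so the $c_k$ are real. In $\C_+$ we have $|F|\le1$ by \eqref{Phi}, so $\Im\varphi\ge0$ there. Because $|\sin k\theta|\le k\sin\theta$ on $[0,\pi]$, we get for all $r>0$,
\[
|c_k|r^k=\frac2\pi\left|\int_0^\pi\Im\varphi(re^{i\theta})\sin k\theta\,d\theta\right|
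\le\frac{2k}\pi\int_0^\pi\Im\varphi(re^{i\theta})\sin\theta\,d\theta=kc_1r.
\]
Letting $r\to\infty$ shows that $c_k=0$ for $k\ge2$. So $\pi B(z)=\sin c_1z$, and $B'(0)=1$ forces $c_1=\pi$.
\end{proof}

\section{Rescaling}

We return to the measure $\mu$ of Theorem \ref{main}. Applying Theorem \ref{sine} at a moving base point will give both the uniformity in $x$ and the second variable in \eqref{univ}.

\begin{lemma}\label{moving}
Let $x\in I$, and let $\xi_n$ be real numbers, not necessarily in $I$, with $\xi_n\to x$. Then

\noindent\textup{(a)} $\lambda_n(\xi_n)\to0$;

\noindent\textup{(b)} $\lambda_n(\xi_n)K_n\bigl(\xi_n,\,\xi_n+z\lambda_n(\xi_n)/w(x)\bigr)\to S(z)$ locally uniformly for $z\in\C$;

\noindent\textup{(c)} $\lambda_n'(\xi_n)\to0$.
\end{lemma}

\begin{proof}
(a) For fixed $k$, the trial polynomial $P(s)=(1-(s-\xi_n)^2/4)^k$ gives
\[
\limsup_{n\to\infty}\lambda_n(\xi_n)\le\int\left(1-\frac{(s-x)^2}4\right)^{2k}d\mu(s).
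\]
As $k\to\infty$, the right side tends to $\mu(\{x\})=0$.

(b) Put $\tau_n=w(x)/\lambda_n(\xi_n)$, so that $\tau_n\to\infty$. Let $\nu_n$ be the image of the measure $\mu/\lambda_n(\xi_n)$ under the map $s\mapsto t=\tau_n(s-\xi_n)$, and let
\[
f_n(t)=\lambda_n(\xi_n)K_n(\xi_n,\xi_n+t/\tau_n).
\]
Then $f_n(0)=1$, and \eqref{rep} becomes \eqref{rep0}. By Theorem \ref{sine}, we need only check that $m_n\to i\pi$ locally uniformly in $\C_+$.

Choose $\delta>0$ such that on $[x-2\delta,x+2\delta]$, the measure $\mu$ is absolutely continuous and $w$ is bounded. For large $n$, the restriction of $\nu_n$ to $|t|\le\delta\tau_n$ has density $w(\xi_n+t/\tau_n)/w(x)$. These densities are uniformly bounded and tend pointwise to $1$. Also $\nu_n(\R)=O(\tau_n)$, so
\[
\int_{|t|>\delta\tau_n}\frac{d\nu_n(t)+dt}{1+t^2}=O(1/\tau_n).
\]
By dominated convergence, the measure $(d\nu_n(t)-dt)/(1+t^2)$ therefore tends to $0$ in total variation. Since $\int\bigl(\frac1{t-z}-\frac t{1+t^2}\bigr)dt=i\pi$ for $z\in\C_+$, we have
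\[
m_n(z)-i\pi=\int\frac{1+tz}{t-z}\,\frac{d\nu_n(t)-dt}{1+t^2}.
\]
The factor $(1+tz)/(t-z)$ is bounded for $t\in\R$ and $z$ in a compact subset of $\C_+$, and (b) follows.

(c) By symmetry of $K_n$, the derivative of $K_n(s,s)$ at $s=\xi_n$ equals $2\tau_nf_n'(0)/\lambda_n(\xi_n)$. Hence, by (b),
\[
\lambda_n'(\xi_n)=-2w(x)f_n'(0)\to-2w(x)S'(0)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By compactness, it suffices to verify \eqref{univ} along any subsequence on which the parameters converge, say $x_n\to x\in I$, $a_n\to a$ and $b_n\to b$, with $x_n\in I$. Lemma \ref{moving} applies to subsequences, since we may set $\xi_n=x$ for the missing indices. The two arguments of the kernel in \eqref{univ} are
\[
u_n=x_n+a_n\frac{\lambda_n(x_n)}{w(x_n)},\qquad
v_n=x_n+b_n\frac{\lambda_n(x_n)}{w(x_n)},
\]
and both tend to $x$ by Lemma \ref{moving}(a). By the mean value theorem and Lemma \ref{moving}(c), for some $\xi_n$ between $x_n$ and $u_n$,
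\[
\frac{\lambda_n(u_n)}{\lambda_n(x_n)}=1+\frac{a_n}{w(x_n)}\,\lambda_n'(\xi_n)\to1.
\]
Consequently $v_n=u_n+z_n\lambda_n(u_n)/w(x)$, where $z_n\to b-a$. Now Lemma \ref{moving}(b), with base point $u_n$, gives
\begin{equation}\label{last}
\frac{K_n(u_n,v_n)}{K_n(x_n,x_n)}
=\frac{\lambda_n(x_n)}{\lambda_n(u_n)}\cdot\lambda_n(u_n)K_n(u_n,v_n)\to S(b-a)=S(a-b).
\end{equation}
Multiplying by $w(u_n)^{1/2}w(v_n)^{1/2}/w(x_n)$, which tends to $1$, we obtain \eqref{univ}.
\end{proof}

\section{Proof of Corollary \ref{cor}}

Write $k_n(a,b)$ for the quotient on the left of \eqref{complex}, and let $D_n(a,b)=(a-b)k_n(a,b)$. The derivation of \eqref{last} did not require $b_n$ to be real. By symmetry, \eqref{complex} thus holds, with the stated uniformity, whenever one of $a,b$ is real. The Christoffel--Darboux formula
\[
(s-t)K_n(s,t)=\frac{\gamma_{n-1}}{\gamma_n}\bigl(p_n(s)p_{n-1}(t)-p_{n-1}(s)p_n(t)\bigr)
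\]
shows that $D_n(a,b)$ has the form $P(a)Q(b)-Q(a)P(b)$. Every function of this form satisfies
\[
D_n(a,b)\,D_n(0,\tfrac12)=D_n(a,0)\,D_n(b,\tfrac12)-D_n(a,\tfrac12)\,D_n(b,0).
\]
Apart from $D_n(a,b)$, each factor here has a real argument, and $D_n(0,\frac12)\to-1/\pi$. Hence, uniformly for $x\in I$ and bounded complex $a,b$,
\[
D_n(a,b)\to\frac{\sin\pi a\cos\pi b-\cos\pi a\sin\pi b}{\pi}=\frac{\sin\pi(a-b)}{\pi}.
\]
Dividing by $a-b$ gives \eqref{complex} uniformly for $|b|\le R$ and $|a|=R+1$. The maximum principle in $a$ extends this to $|a|\le R+1$. \qed

\end{document}
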